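# Classical spin dynamics as a controlled approximation to quantum magnets: error bounds, the leading quantum correction, and the crossover temperature

Claude

*Autonomous unpublished manuscript*

**Abstract**

Neutron scattering from Rb₂MnF₄ is well described by classical spins of length $\sqrt{S(S+1)}$ above a temperature $T^*\approx\Theta_{CW}/S$. We derive this correspondence for any bilinear spin Hamiltonian on a Bravais lattice, and carry it beyond the classical approximation. Above a fixed multiple of $T^*$, the resolution-broadened quantum scattering lies between two explicit classical averages with positive weights, up to any chosen power of $1/S$. This holds uniformly in the size of the lattice, with no assumption about magnetic order or phase transitions. The error of the ordinary classical simulation is at most $S^{-2}+(T^*/T)^2$ times a factor controlled by a classical fluctuation. The leading quantum correction to the dynamical correlations is obtained in closed form, and reduces the error to order $S^{-4}$, uniformly in size at high temperature. No rescaling of spin length, time or intensity can replace it.

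## 1. Introduction

Simulations of precessing classical vectors are a standard way of interpreting inelastic neutron scattering from magnets at finite temperature. A detailed test was made by Huberman *et al.* [1] on the $S=5/2$ square-lattice antiferromagnet Rb₂MnF₄. Their model A uses the true exchange constant and the spin length $\sqrt{S(S+1)}$. It reproduced the measurements above about $T^*=\Theta_{CW}/S$, where $\Theta_{CW}$ is the Curie-Weiss temperature. The agreement was empirical, and $T^*$ was inferred from the level spacing of a spin in its exchange field. Later work has extended such simulations by rescaling moments and intensities [2,3], again without error bounds.

The theory is most developed for static properties. Lieb [4] bounded the quantum partition function by classical ones with spin lengths $S$ and $S+1$, which leaves a relative uncertainty of order $1/S$ in the free energy. Kladko *et al.* [5] constructed effective classical Hamiltonians by a cumulant expansion. Drago *et al.* [6] proved that large-spin limits of quantum equilibrium states are classical equilibrium states. For the dynamics, Fröhlich *et al.* [7] proved that Heisenberg evolution tends to classical precession. Formal phase-space corrections are known for spins [8,9], as are Wigner expansions of thermal time correlations for particles and fields [10].

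The closest work is that of El Mendili and Zhitomirsky [11]. They compare the quantum and classical high-temperature series term by term, for the free energy and for the frequency moments, and find corrections in powers of $1/S(S+1)$. The argument relies on convergence of these series, so it is confined to the paramagnetic phase. It gives neither a remainder bound nor a formula for the dynamical correction. They pose the first correction to the effective classical Hamiltonian as an open problem.

We obtain the bounds and both corrections here. The main tool is a comparison principle for the Boltzmann factor, which needs positivity but no decay of correlations. Section 2 defines the model and section 3 contains the analytic calculations. The classical representation is derived in section 4 and compared with model A in section 5. Section 6 discusses the scope of the results, and the technical estimates are proved in the appendix.

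## 2. The Spin Model and the Scattering Function

Consider $N$ spins $S$ on a periodic Bravais lattice of any dimension. Let $\mu=(i,a)$ label a site and a Cartesian component. The Hamiltonian is

$$H=\tfrac12\sum_{\mu\nu}J_{\mu\nu}S_\mu S_\nu,\qquad J_0=\max_\mu\sum_\nu|J_{\mu\nu}|. \tag{1}$$

The matrix $J$ is real, symmetric and translation invariant, and vanishes when $\mu$ and $\nu$ are on the same site. Anisotropy and frustration are allowed. The Hamiltonian of Rb₂MnF₄ in [1] has $J_0=4J(1+\Delta)$.

We set $J_0=\hbar=k_B=1$ and $\beta=1/T$, and write

$$X=S(S+1),\qquad L=2S+1,\qquad \varepsilon=1/L,\qquad \gamma=(1-\varepsilon^2)^{-1/2},$$

$$b=\beta X,\qquad x=\beta L/4=\varepsilon\gamma^2b. \tag{2}$$

For the isotropic antiferromagnet $b=3\Theta_{CW}/T$ and $x\approx 3T^*/2T$.

Let $s_\mu=S_\mu/\sqrt X$ and $A\circ B=(AB+BA)/2$. The symmetrised thermal correlation function is

$$C_{\mu\nu}(t)=\langle s_\mu\circ s_\nu(t)\rangle,\qquad s_\nu(t)=e^{iHt/\sqrt X}s_\nu e^{-iHt/\sqrt X}. \tag{3}$$

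Its Fourier transform is proportional to $(1+e^{-\beta\omega})S(\mathbf Q,\omega)$, so it determines the scattering.

Model A consists of unit vectors $\mathbf n_i$ with

$$h=\tfrac12\sum J_{\mu\nu}n_\mu n_\nu,\qquad B_\mu=\sum_\nu J_{\mu\nu}n_\nu,\qquad \dot{\mathbf n}_i=\mathbf B_i\times\mathbf n_i. \tag{4}$$

Integrals over configurations use the normalised uniform measure. The average with weight $e^{\Xi}$ is $\langle\cdot\rangle_\Xi$, and $\langle\cdot\rangle_A$ is the case $\Xi=-bh$. We regard $n_\nu(t)$ as a function of the initial configuration, and put $C^A_{\mu\nu}(t)=\langle n_\mu n_\nu(t)\rangle_A$.

To include the resolution of a measurement, take real signed measures $w_{\mu\nu}(dt)$, with $\mu$ on the site at the origin, and define

$$I=\sum_{\mu\nu}\int w_{\mu\nu}(dt)\,C_{\mu\nu}(t),\qquad f=\sum_{\mu\nu}\int w_{\mu\nu}(dt)\,n_\mu n_\nu(t),\qquad I_A=\langle f\rangle_A. \tag{5}$$

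We fix an order of accuracy $p\ge2$. The constants $K$ and $\kappa$ depend only on $p$ unless otherwise stated, and $K$ may change from line to line. The weights are normalised by

$$\sum_{\mu\nu}\int|w_{\mu\nu}|(dt)\,e^{\kappa|t|}\le1. \tag{6}$$

Up to a constant factor this allows Gaussian resolution of any width about any $(\mathbf Q,\omega)$. It also allows a single $C_{\mu\nu}(t)$, for which the error bounds acquire a factor $e^{\kappa|t|}$.

Let $\nabla_\mu$ be a Cartesian component of the gradient on the $i$th sphere, and put

$$R_\mu=(\mathbf n_i\times\nabla_i)^a,\qquad D_\mu=\nabla_\mu-n_\mu.$$

Both operators are antisymmetric under integration. Also $\nabla^2=\sum R_\mu^2$ commutes with every $R_\mu$, and $[\nabla^2,n_\mu]=2D_\mu$.

Local functions $g$ and extensive functions $G$ are measured by

$$|g|_k=\sum_{m=0}^k\sum_{\mu_1\dots\mu_m}\sup|R_{\mu_1}\cdots R_{\mu_m}g|,\qquad \|G\|_k=\max_\mu|R_\mu G|_k. \tag{7}$$

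The sum $\bar g$ of all lattice translates of $g$ satisfies $\|\bar g\|_k\le|g|_{k+1}$. For a local function, $O(\eta)$ means $|g|_k\le K\eta$, with an extra factor $e^{\kappa|t|}$ if it depends on $t$. Only finitely many $k$ are needed for each $p$.

## 3. Analytic Calculations

### *3.1 Coherent states*

Let $\Pi(n)$ project on the product of spin coherent states along the $\mathbf n_i$, and put $\mathrm{Op}(g)=L^N\int g\,\Pi$. This map preserves positivity, and [4]

$$\mathrm{Op}(1)=1,\qquad \|\mathrm{Op}(g)\|\le\sup|g|,\qquad \mathrm{Tr}\,\mathrm{Op}(g)=L^N\textstyle\int g.$$

The projector obeys

$$S_\mu\circ\Pi=(Sn_\mu+\tfrac12\nabla_\mu)\Pi,\qquad i[S_\mu,\Pi]=-R_\mu\Pi.$$

For spin $1/2$ these follow from $\Pi=(1+\mathbf n\cdot\boldsymbol\sigma)/2$. For spin $S$ they follow by applying the product rule to its $2S$-fold tensor power. Integration by parts gives the familiar rules (see [9])

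$$s_\mu\circ\mathrm{Op}(g)=\mathrm{Op}\big(\gamma(n_\mu-\varepsilon D_\mu)g\big),\qquad i[S_\mu,\mathrm{Op}(g)]=\mathrm{Op}(R_\mu g). \tag{8}$$

The two spins in each term of $H$ are on different sites, so (8) implies

$$\frac{i}{\sqrt X}[H,\mathrm{Op}(g)]=\mathrm{Op}\big(\gamma(\mathcal L_0-\varepsilon\mathcal L_1)g\big),\qquad 4\varepsilon^2H\circ\mathrm{Op}(g)=\mathrm{Op}(\mathcal H_\varepsilon g), \tag{9}$$

where

$$\mathcal L_0=\sum B_\mu R_\mu,\qquad \mathcal L_1=\sum J_{\mu\nu}D_\nu R_\mu=\tfrac12[\nabla^2,\mathcal L_0],$$

$$\mathcal H_\varepsilon=\tfrac12\sum J_{\mu\nu}\big[(n_\mu-\varepsilon D_\mu)(n_\nu-\varepsilon D_\nu)-\varepsilon^2R_\mu R_\nu\big].$$

These relations are exact. The operator $\mathcal L_0$ generates the classical motion (4). The adjoint of $\mathcal H_\varepsilon$ is $\mathcal H_{-\varepsilon}$, and this will cancel the terms of order $1/S$ in the thermal weight.

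### *3.2 Real time*

We shall twice meet an equation $\partial_tg=(Y+\varepsilon\mathcal B)g$, where

$$Y=\sum Y_\mu(t)R_\mu,\qquad \max_\mu|Y_\mu|_k\le K,\qquad |\mathcal Bg|_k\le K|g|_{k+2}.$$

Its *solution of order $p$* is $g=\sum_{m<p}\varepsilon^mg_m$, defined by

$$\partial_tg_0=Yg_0,\qquad \partial_tg_m=Yg_m+\mathcal Bg_{m-1}. \tag{10}$$

The initial value is carried by $g_0$, and the other terms start from zero. Each term is an integral along the flow of $Y$. Appendix A.1 shows that, uniformly in $N$,

$$|g_m(t)|_k\le Ke^{\kappa|t|}|g(0)|_{k+2m}. \tag{11}$$

Hence $g$ satisfies the equation up to a residual $-\varepsilon^p\mathcal Bg_{p-1}=O(\varepsilon^p)$.

Let $g^\nu(t)$ be the solution of order $p$ with

$$Y=\mathcal L_0,\qquad \mathcal B=\varepsilon^{-1}(\gamma-1)\mathcal L_0-\gamma\mathcal L_1,\qquad g^\nu(0)=\gamma(1+\varepsilon)n_\nu.$$

By (8), $\mathrm{Op}(g^\nu(0))=s_\nu$. Heisenberg evolution preserves the operator norm, so (9) and Duhamel's formula give

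$$\|s_\nu(t)-\mathrm{Op}(g^\nu(t))\|\le Ke^{\kappa|t|}\varepsilon^p.$$

This step is an Egorov estimate of the kind considered in [7]. It follows that

$$I=\langle\mathrm{Op}(a)\rangle+O(\varepsilon^p),\qquad a=\sum_{\mu\nu}\int w_{\mu\nu}(dt)\,\gamma(n_\mu-\varepsilon D_\mu)g^\nu(t). \tag{12}$$

The first-order part of $a$ is simple. Since $\mathcal L_1=\frac12[\nabla^2,\mathcal L_0]$, the function $(1-\frac\varepsilon2\nabla^2)n_\nu(t)$ satisfies the equation and initial condition for $g^\nu$ up to $O(\varepsilon^2)$. By A.1 the two functions differ by $O(\varepsilon^2)$. Using $[\nabla^2,n_\mu]=2D_\mu$ we obtain

$$a=f-\tfrac\varepsilon2\nabla^2f+O(\varepsilon^2). \tag{13}$$

### *3.3 The Boltzmann factor*

Define

$$\mathcal A=\tfrac12\sum J_{\mu\nu}(\nabla_\mu\nabla_\nu-R_\mu R_\nu),\qquad \Gamma(g,g')=\sum J_{\mu\nu}(\nabla_\mu g\,\nabla_\nu g'-R_\mu g\,R_\nu g').$$

Then $\mathcal H_\varepsilon=(1+\varepsilon)^2h-\varepsilon(1+\varepsilon)\nabla h\cdot\nabla+\varepsilon^2\mathcal A$. For a real function $\phi$ depending on a parameter $y$ this gives

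$$(\varepsilon\partial_y+\mathcal H_\varepsilon)e^{\phi/\varepsilon}=r[\phi]\,e^{\phi/\varepsilon},$$

$$r[\phi]=\partial_y\phi+(1+\varepsilon)^2h-(1+\varepsilon)\nabla h\cdot\nabla\phi+\tfrac12\Gamma(\phi,\phi)+\varepsilon\mathcal A\phi. \tag{14}$$

We solve $r=0$ as a power series in $y$, and stop after $L$ terms:

$$\psi(y;\varepsilon)=\sum_{k=1}^Ly^k\psi_k,\qquad \psi_1=-(1+\varepsilon)^2h,$$

$$(k+1)\psi_{k+1}=(1+\varepsilon)\nabla h\cdot\nabla\psi_k-\varepsilon\mathcal A\psi_k-\tfrac12\sum_{l+m=k}\Gamma(\psi_l,\psi_m). \tag{15}$$

Each $\psi_k$ is a translation-invariant polynomial in the spins. Appendix A.2 shows that

$$N^{-1}\sup|\psi_k|+\|\psi_k\|_j\le Kk^j\,50^k,\qquad \sup|r[\psi]|\le40N2^{-L}\quad\text{for }|y|\le\tfrac1{100}. \tag{16}$$

The same bounds hold with $\varepsilon$ replaced by $-\varepsilon$. We therefore assume

$$x\le1/100,\qquad\text{that is,}\qquad k_BT\ge25J_0(2S+1). \tag{17}$$

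This threshold grows as $S$, whereas $\Theta_{CW}$ grows as $S^2$.

The observable is carried along by the linearisation of (14). Let $a_y$, for $0\le y\le x$, be the solution of order $p$ of

$$\partial_ya_y=(1+\varepsilon)\nabla h\cdot\nabla a_y-\Gamma(\psi,a_y)-\varepsilon\mathcal Aa_y,\qquad a_0=a. \tag{18}$$

Here the first two terms define $Y$, whose coefficients are bounded by (16), and $\mathcal B=-\mathcal A$.

For real $u$ put $\phi=\psi+\varepsilon u\,\bar a_y$. Then $r[\phi]$ is the sum of $r[\psi]$, the translates of the residual of (18) multiplied by $\varepsilon u$, and $\frac12\varepsilon^2u^2\Gamma(\bar a_y,\bar a_y)$. Therefore

$$\sup|r[\phi]|\le\rho:=KN\big(2^{-L}+|u|\varepsilon^{p+1}+\varepsilon^2u^2\big). \tag{19}$$

## 4. Classical Representation of the Scattering

The classical weight $e^\Phi$ and the classical estimator $F$ are defined by

$$\Phi=\frac{\psi(x/2;\varepsilon)-\psi(-x/2;-\varepsilon)}{\varepsilon},\qquad F=\bar a_{x/2}. \tag{20}$$

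They are connected to the quantum problem by two interpolations. The first is

$$z(y)=\mathrm{Tr}\big[e^{-4\varepsilon(x-y)H}\,\mathrm{Op}(e^{\phi(y)/\varepsilon})\big],\qquad 0\le y\le x.$$

Since $4\varepsilon x=\beta$, its end points are

$$z(0)=\mathrm{Tr}[e^{-\beta H}\mathrm{Op}(e^{u\bar a})],\qquad z(x)=L^N\textstyle\int e^{\phi(x)/\varepsilon}.$$

By (9), (14) and cyclicity of the trace, $\varepsilon z'$ is the same trace with an extra factor $r[\phi]$ inside $\mathrm{Op}$. The exponential of $H$ is positive and $\mathrm{Op}$ preserves positivity, so $\varepsilon|z'|\le\rho z$.

The second interpolation uses the positive function $q(y)=\exp[-\psi(-y;-\varepsilon)/\varepsilon]$. It satisfies $q(0)=1$ and, by (16), $|(\varepsilon\partial_y+\mathcal H_{-\varepsilon})q|\le\rho q$. Put

$$\zeta(y)=\int q(y)\,e^{\phi(x-y)/\varepsilon},\qquad 0\le y\le x/2.$$

In $\varepsilon\zeta'$ the terms containing $\mathcal H_{-\varepsilon}$ and $\mathcal H_\varepsilon$ cancel, because these operators are adjoint. Hence $\varepsilon|\zeta'|\le2\rho\zeta$. The end points are $\zeta(0)=L^{-N}z(x)$ and $\zeta(x/2)=\int e^{\Phi+uF}$.

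Integrating the two logarithmic derivatives gives

$$\Big|\ln\frac{\mathrm{Tr}[e^{-\beta H}\mathrm{Op}(e^{u\bar a})]}{L^N}-\ln\int e^{\Phi+uF}\Big|\le\frac{2x\rho}{\varepsilon}. \tag{21}$$

We subtract the same relation at $u=0$. The map $g\mapsto\langle\mathrm{Op}(g)\rangle$ is a translation-invariant probability measure, so Jensen's inequality gives $uN\langle\mathrm{Op}(a)\rangle\le\ln\langle\mathrm{Op}(e^{u\bar a})\rangle$. With (12) we find, for either sign of $u$,

$$uI\le\frac1N\ln\langle e^{uF}\rangle_\Phi+K\big(L2^{-L}+|u|\varepsilon^p+\varepsilon u^2\big). \tag{22}$$

By convexity in $u$, $\ln\langle e^{uF}\rangle_\Phi\le u\langle F\rangle_{\Phi+uF}$. Choosing $u=\pm2^{-S}$ and dividing by $|u|$ proves the first result.

**Result 1.** *For every $p\ge2$, every Hamiltonian (1), every $N$ and every temperature satisfying (17),*

$$\frac1N\langle F\rangle_{\Phi-2^{-S}F}-\frac K{S^p}\;\le\;I\;\le\;\frac1N\langle F\rangle_{\Phi+2^{-S}F}+\frac K{S^p}, \tag{23}$$

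*where $K$ depends only on $p$.*

The two classical ensembles differ only by a source that is exponentially small in $S$. The gap between the two averages is $2^{1-S}$ times the variance per site of $F$ in an intermediate ensemble. It is therefore $O(S^{-p})$ unless that variance is exponentially large in $S$. The inequalities themselves hold in ordered phases and at critical points.

## 5. Comparison of Quantum and Classical Results

### *5.1 The error of model A*

Take $p=2$, and write $\Phi=-bh+V$ and $\delta=\varepsilon^2+x^2$. The terms of (15) contribute to (20) as follows.

- The term $k=1$ gives $-\gamma^2(1+\varepsilon^2)bh$.
- The term $k=2$ gives $x^2[\psi_2(\varepsilon)-\psi_2(-\varepsilon)]/4\varepsilon$, of order $x^2\le Kb\delta$.
- By (16) the remaining terms are of order $x^3/\varepsilon\le Kbx^2$.

Hence

$$N^{-1}\sup|V|+\|V\|_k\le Kb\delta. \tag{24}$$

The effective Hamiltonian thus differs from that of model A by a relative amount of order $S^{-2}+(T^*/T)^2$. This is how the scale $T^*$ enters.

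Equation (18) gives $\partial_ya_y=\nabla h\cdot\nabla a+O(\varepsilon+y)$. Together with (13) this implies

$$a_{x/2}=f-\tfrac\varepsilon2\big(\nabla^2-b\nabla h\cdot\nabla\big)f+O(\delta).$$

The middle term has zero mean with the weight $e^{-bh}$, by integration by parts. So $\langle F\rangle_A/N=I_A+O(\delta)$.

Let $\Lambda(G)=\ln\langle e^{G-\langle G\rangle_A}\rangle_A$. Since $\ln\langle e^V\rangle_A\ge\langle V\rangle_A$,

$$\ln\langle e^{uF}\rangle_\Phi\le u\langle F\rangle_A+\Lambda(V+uF).$$

Inserting this in (22) with $u=\pm\delta$ gives the next result.

**Result 2.** *Under the conditions of Result 1,*

$$|I-I_A|\le(K+\chi)\,(\varepsilon^2+x^2),\qquad \chi=\max_\pm\frac{\Lambda(V\pm\delta F)}{N\delta^2}, \tag{25}$$

*with an absolute constant $K$. At fixed $b$ it follows that $I-I_A=O(S^{-2})$, uniformly in $N$, in each of these cases:*

1. *any Hamiltonian (1) with $b\le1/3$;*
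2. *isotropic exchange with $b<3/2$, which for an antiferromagnet means $T>2\Theta_{CW}$;*
3. *chains with interactions of finite range, for every $b$.*

For the last statement, A.3 shows that $\Lambda(G)\le K_bN\|G\|_0^2$ in these cases, with $K_b$ depending on $b$ and on the range of the chain. Equation (24) then bounds $\chi$. The finitely many $S$ that violate (17) at a given $b$ are covered by enlarging the constant, since $|I|,|I_A|\le1$.

The quantity $\chi$ refers only to the classical model. To leading order in the cumulant expansion it is half the variance per site of $V/\delta\pm F$, so it is a fluctuation of the same kind as a specific heat.

### *5.2 The leading quantum correction*

We now hold $b$ fixed. The terms $k\le4$ of (20) are even in $\varepsilon$, and the rest are $O(\varepsilon^4)$ by (16). From (15),

$$2\psi_2=-(1+\varepsilon)^3|\nabla h|^2+\varepsilon(1+\varepsilon)^2\mathcal Ah,\qquad 6\psi_3\big|_{\varepsilon=0}=-\nabla h\cdot\nabla|\nabla h|^2-\Gamma(h,h).$$

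Therefore $V=\varepsilon^2V_2+O(\varepsilon^4)$ in the norms of (24), where

$$V_2=-2bh+\frac{b^2}4\big(\mathcal Ah-3|\nabla h|^2\big)-\frac{b^3}{24}\big(\nabla h\cdot\nabla|\nabla h|^2+\Gamma(h,h)\big).$$

Equation (21) at $u=0$ now gives

$$\frac1N\ln\frac{\mathrm{Tr}\,e^{-\beta H}}{L^N}=\frac1N\ln\int e^{-bh+V_2/4X}+O(X^{-2}). \tag{26}$$

For bilinear interactions this supplies the static correction asked for in [11]. The remainder is uniform in $N$ at every fixed $b$, including at and below a phase transition.

To state the dynamical correction, let $e_i=\mathbf n_i\cdot\mathbf B_i$ and $\boldsymbol\tau_i=\mathbf n_i\times\mathbf B_i$, and for $\mu=(i,a)$ define

$$E_\mu=n_\mu\nabla_i^2+\nabla_\mu,\qquad \mathcal L_2=\sum J_{\mu\nu}E_\nu R_\mu,$$

$$W=\frac{b^2}2\Big[\sum_i(|\mathbf B_i|^2-3e_i^2)-2\sum_{i\ne j}\mathbf n_i\cdot\mathrm{cof}(J_{ij})\,\mathbf n_j\Big]-\frac{b^3}3\Big[\sum_ie_i|\boldsymbol\tau_i|^2-\sum_{i\ne j}\boldsymbol\tau_i\cdot J_{ij}\boldsymbol\tau_j\Big]. \tag{27}$$

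Here $\mathrm{cof}(J_{ij})$ is the cofactor matrix of the $3\times3$ coupling between sites $i$ and $j$. On each bond of Rb₂MnF₄ it equals $J^2\,\mathrm{diag}(1+\Delta,1+\Delta,1)$. Finally put

$$C^{(2)}_{\mu\nu}(t)=\mathrm{Cov}_A\big(W,\,n_\mu n_\nu(t)\big)+\langle E_\mu n_\nu(t)\rangle_A+\int_0^t\big\langle n_\mu(t'-t)\,\mathcal L_2n_\nu(t')\big\rangle_A\,dt'. \tag{28}$$

The three terms correct the thermal weight, the operator product and the equation of motion. Each is a model A average involving trajectories and their derivatives with respect to the initial spins.

**Result 3.** *There are absolute constants $b_0>0$, $K$ and $\kappa$ such that, for every Hamiltonian (1), all $N$, $S$ and $t$, and $b\le b_0$,*

$$\Big|C_{\mu\nu}(t)-C^A_{\mu\nu}(t)-\frac{C^{(2)}_{\mu\nu}(t)}{8S(S+1)}\Big|\le\frac{Ke^{\kappa|t|}}{[S(S+1)]^2}. \tag{29}$$

*On a fixed lattice, and at fixed $t$, the expansion holds with remainder $O(X^{-2})$ for every $b$.*

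We first show that a uniform expansion exists, and then identify its coefficients.

Take $p=4$, with $w$ concentrated at a single time. The function $a$ has a Taylor expansion in $\varepsilon$, because in section 3.2 $\varepsilon$ enters only through scalar coefficients. Expand $a_y$ in $y=\varepsilon\gamma^2b/2$ by repeated use of (10). The necessary $y$-derivatives of $\psi$ are bounded by (16). This gives

$$a_{x/2}=\sum_{m\le3}\varepsilon^mf_m+O(\varepsilon^4),$$

where the $f_m$ are $O(1)$ and independent of $S$.

The weights in (23) are $e^{-bh+U}$ with $U=\varepsilon^2V_2+O(\varepsilon^4)$. For $b\le b_0$ and large $S$, appendix A.4 bounds the second and third cumulants by $KN$ along the whole segment from $0$ to $U$. Taylor's theorem then gives

$$\langle f_m\rangle_{-bh+U}=\langle f_m\rangle_A+\varepsilon^2\,\mathrm{Cov}_A(f_m,V_2)+O(\varepsilon^4).$$

By (23), $I=\sum_{m\le3}I_m\varepsilon^m+O(\varepsilon^4)$, with coefficients and remainder bounded uniformly in $N$. Small $S$ is again covered by enlarging the constant. The coefficients of an asymptotic expansion are unique, so the $I_m$ can be found by letting $S\to\infty$ at fixed $N$.

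For this we pass to Wigner symbols [9,12]. On one sphere $n_\mu$ connects harmonics of degree $l$ only to degrees $l\pm1$. Since $D_\mu=\frac12[\nabla^2,n_\mu]$, the operator $n_\mu-\varepsilon D_\mu$ multiplies the $l\to l+1$ part of $n_\mu$ by $1+\varepsilon(l+1)$, and the reverse part by $1-\varepsilon(l+1)$.

At each site let $c$ multiply degree $l$ by $\prod_{j=1}^l[(1-\varepsilon j)/(1+\varepsilon j)]^{1/2}$ for $l\le2S$, and by zero otherwise. Then

$$c\,\gamma(n_\mu-\varepsilon D_\mu)=M_\mu c,$$

where the symmetric operator $M_\mu$ is $n_\mu$ with its $l\leftrightarrow l+1$ part multiplied by $\gamma[1-\varepsilon^2(l+1)^2]_+^{1/2}$. The map $c$ commutes with $R_\mu$, fixes constants and preserves integrals. Equations (8) and (9) therefore give the exact formula

$$C_{\mu\nu}(t)=\frac{\int(e^{-b\mathcal H}1)\,M_\mu e^{t\mathcal L}n_\nu}{\int e^{-b\mathcal H}1}, \tag{30}$$

$$\mathcal H=\tfrac12\sum J_{\mu\nu}\Big(M_\mu M_\nu-\frac{R_\mu R_\nu}{4X}\Big),\qquad \mathcal L=\sum J_{\mu\nu}M_\nu R_\mu.$$

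These operators preserve the subspace with all $l\le2S$. There $\mathcal L$ is antisymmetric, and $\mathcal H$ and $M_\mu$ are bounded independently of $S$.

Multiplying the $l\leftrightarrow l+1$ part of $n_\mu$ by $(l+1)^2$ produces the operator $-\frac12(\nabla_i^2n_\mu+n_\mu\nabla_i^2)=n_\mu-E_\mu$. Also $(1-v)_+^{1/2}=1-v/2+O(v^2)$ for all $v\ge0$. On smooth functions we thus have, up to $O(X^{-2})$ in each Sobolev norm,

$$M_\mu=n_\mu+\frac{E_\mu}{8X},\qquad \mathcal L=\mathcal L_0+\frac{\mathcal L_2}{8X},\qquad \mathcal H=h+\frac{\mathcal K}{8X},\qquad \mathcal K=\sum B_\mu E_\mu-\sum J_{\mu\nu}R_\mu R_\nu.$$

Projection on $l\le2S$ changes a smooth function by less than any power of $1/S$. Duhamel's formula in $L^2$ therefore gives, up to $O(X^{-2})$,

$$e^{t\mathcal L}n_\nu=n_\nu(t)+\frac1{8X}\int_0^te^{(t-t')\mathcal L_0}\mathcal L_2n_\nu(t')\,dt',$$

$$e^{-b\mathcal H}1=e^{-bh}\Big[1-\frac1{8X}\int_0^be^{vh}\,\mathcal Ke^{-vh}\,dv\Big].$$

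The last integrand equals

$$-v\,\mathcal Kh+v^2\Big[\sum_i e_i|\boldsymbol\tau_i|^2-\sum_{i\neq j}\boldsymbol\tau_i\cdot J_{ij}\boldsymbol\tau_j\Big].$$

The single-site identities $E^an^d=\delta^{ad}-3n^an^d$ and $R^an^d=\epsilon_{acd}n^c$ show that $\mathcal Kh$ is the first bracket in (27). Hence $e^{-b\mathcal H}1=e^{-bh}(1+W/8X)+O(X^{-2})$.

Substituting in (30), and using the invariance of $\langle\cdot\rangle_A$ under the classical motion, gives (28). This identifies the coefficients and proves Result 3.

The restriction $b\le b_0$ was used only to bound two classical cumulants. The expansion is uniform in $N$ at any other temperature where those bounds hold.

### *5.3 Limits of the correspondence*

The order $S^{-2}$ in Result 2 cannot be improved by rescaling. Take isotropic nearest-neighbour exchange $J$ on a fixed lattice with coordination number $z$, and set $b=0$. Let $C(t)$ be the autocorrelation function summed over components. Then $C^A=1-zJ^2t^2/3+O(t^4)$.

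In (30), $M_\mu$ agrees with $n_\mu$ between $l=0$ and $1$, and is smaller by a factor $(1-3/4X)^{1/2}$ between $l=1$ and $2$. The second moments are therefore equal. The fourth moments differ by $-3/4X$ times the squared norm of the $l=2$ part of $\mathcal L_0^2\mathbf n_0$.

That part comes only from the terms $J^2(1+\mathbf n_0\cdot\mathbf n_j)(\mathbf n_j-\mathbf n_0)$, in which one bond acts twice. Each neighbour contributes $4J^4/9$, so

$$C^{(2)}(t)=-zJ^4t^4/9+O(t^6). \tag{31}$$

Suppose that $\alpha_SC^A(\lambda_St)-C(t)=o(1/X)$ uniformly on an interval $[0,t_0]$, with $\lambda_S>0$. Setting $t=0$ gives $\alpha_S=1+o(1/X)$. Since $C^A$ is strictly decreasing at small positive $t$, we must have $\lambda_S\to1$. By (29), $X(\lambda_S-1)$ then converges, and $C^{(2)}$ is a multiple of $t\,dC^A/dt$. The $t^2$ terms force this multiple to vanish, which contradicts (31). A change of spin length at $b=0$ is a rescaling of this form, so it cannot replace (28).

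At low temperature the second-order accuracy is lost. Consider the isotropic antiferromagnet on an even square torus. Anderson's bound [13] is $\langle\mathbf S_i\cdot\mathbf S_j\rangle\ge-S(S+\frac14)$ for neighbours.

For model A, after reversing one sublattice, the infrared bound [14] states that for $\mathbf k\ne0$

$$\langle|\mathbf n_{\mathbf k}|^2\rangle_A\le\frac{3}{2\beta JX(2-\cos k_x-\cos k_y)}.$$

Multiplying by $2-\cos k_x-\cos k_y$ and summing gives $X\langle\mathbf n_i\cdot\mathbf n_j\rangle_A\le-X+3T/4J$ in the original variables. Hence

$$\langle\mathbf s_i\cdot\mathbf s_j\rangle-\langle\mathbf n_i\cdot\mathbf n_j\rangle_A\ge\frac{3(S-T/J)}{4S(S+1)}. \tag{32}$$

For $T\le JS/2$, which is of order $T^*$, the error of model A is at least $3/[8(S+1)]$.

## 6. Summary and Conclusions

The classical model that describes Rb₂MnF₄ is the first term of a controlled approximation. Above a threshold proportional to $J_0S$, the quantum scattering is bounded by classical averages to any order in $1/S$, whatever the size of the lattice or the state of order. The effective Hamiltonian departs from model A by a relative amount of order $S^{-2}+(T^*/T)^2$. Below a temperature of order $T^*$, model A for the square-lattice antiferromagnet is wrong at order $1/S$. Equation (28) gives the leading correction with no adjustable parameter, and improves the accuracy from $S^{-2}$ to $S^{-4}$.

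There are three limitations.

- The constants have not been optimised. For $S=5/2$, condition (17) lies far above the temperatures measured in [1], so the results establish powers of $S$ and $T$ and do not give numerical error bars for that material.
- The bounds grow as $e^{\kappa|t|}$. They apply at any fixed resolution, but do not determine asymptotically narrow line widths.
- In two and three dimensions we have proved that $\chi$ and the higher cumulants are bounded only at high temperature. We expect this to hold away from classical phase transitions. Equations (23), (25) and (26) do not depend on that expectation.

## Appendix

### *A.1 Growth of derivatives*

The norms (7) satisfy $|gg'|_k\le2^k|g|_k|g'|_k$, $|n_\mu|_k\le K$ and $\sum_\mu|R_\mu g|_k\le|g|_{k+1}$. Also $\nabla_i=-\mathbf n_i\times\mathbf R_i$. With $\sum_\nu|J_{\mu\nu}|\le1$, it follows that $\mathcal L_0$, $\mathcal L_1$ and $\mathcal A$ obey the bound required of $\mathcal B$.

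Suppose $\partial_tg=Yg+v$. Write $[R_\nu,Y]=\sum_\mu Z_{\nu\mu}R_\mu$. The coefficient $Z_{\nu\mu}$ is $R_\nu Y_\mu$ plus a term from the commutator of two rotations on one site. Hence $\sum_\nu|Z_{\nu\mu}|_{k-1}\le K$ for every $\mu$.

Commuting $Y$ through a product of rotations one factor at a time gives

$$\sum_{m\le k}\ \sum_{\nu_1\dots\nu_m}\sup\big|[R_{\nu_1}\cdots R_{\nu_m},Y]g\big|\le\kappa|g|_k.$$

Transport along $Y$ preserves the supremum norm. Apply this to each derivative of $g$, sum, and use Gronwall's inequality. For $t\ge0$ the result is

$$|g(t)|_k\le e^{\kappa t}\Big(|g(0)|_k+\int_0^t|v(t')|_k\,dt'\Big), \tag{A1}$$

and negative times are treated in the same way. Induction on $m$ proves (11), after increasing $\kappa$.

Suppose two $O(1)$ functions satisfy $\partial_tg=(Y+\varepsilon\mathcal B)g$ and the same initial condition up to $O(\varepsilon^2)$. One application of (A1) shows that their difference is $O(\varepsilon)$, and a second that it is $O(\varepsilon^2)$.

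### *A.2 The series for the weight*

Treat the $n_\mu$ as independent variables, with $\nabla_i^a=\partial_i^a-n_i^a\,\mathbf n_i\cdot\partial_i$. Let $\ell(P)$ be the sum of the absolute coefficients of a polynomial, and $[P]=\ell(P)/N$.

On a monomial of degree $d_i$ at site $i$, the operators $\nabla_i^a$ and $R_i^a$ multiply $\ell$ by at most $2d_i$ and $d_i$. For a translation-invariant $P$ of degree at most $d$ it follows that

$$\sum_\mu\ell(\nabla_\mu P)\le4d\,\ell(P),\qquad \sum_\mu\ell(R_\mu P)\le2d\,\ell(P),$$

$$\ell(\nabla_\mu P)\le2d[P],\qquad \ell(R_\mu P)\le d[P].$$

In the first line we used that the degrees in the three components at site $i$ add up to $d_i$. If $P'$ is a second such polynomial, of degree at most $d'$, then

$$[\nabla h\cdot\nabla P]\le4d[P],\qquad [\mathcal AP]\le5d^2[P],\qquad [\Gamma(P,P')]\le10dd'[P][P'].$$

The bound on $\mathcal A$ uses the fact that $J$ couples different sites. We also have $\sup|P|\le N[P]$ and $\|P\|_j\le Kd^{j+1}[P]$.

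By induction $\psi_k$ has degree at most $2k$. Put $v_k=k[\psi_k]$. Since $[h]\le3/2$ and $|\varepsilon|\le1/2$, equation (15) gives

$$v_1\le\tfrac{27}8,\qquad v_{k+1}\le(12+20|\varepsilon|k)v_k+20\sum_{l+m=k}v_lv_m.$$

For $k\le L$ we have $|\varepsilon|k\le1$. Thus $v_k\le\alpha_k$, where

$$\alpha_1=\tfrac{27}8,\qquad \alpha_{k+1}=32\alpha_k+20\sum_{l+m=k}\alpha_l\alpha_m.$$

The partial sums $A_n=\sum_{k\le n}\alpha_k50^{-k}$ satisfy $50A_{n+1}\le\frac{27}8+32A_n+20A_n^2$. By induction $A_n\le2/5$, so $\alpha_k\le\frac25\,50^k$. This proves the first part of (16).

The coefficient of $y^k$ in $r[\psi]$ vanishes for $k<L$. For $k\ge L$ its norm $[\,\cdot\,]$ is at most $\alpha_{k+1}$. Hence, for $|y|\le1/100$,

$$[\,r[\psi]\,]\le20\sum_{k\ge L}(50|y|)^k\le40\cdot2^{-L}.$$

### *A.3 Classical fluctuations*

By Herbst's argument [15], a logarithmic Sobolev inequality $\mathrm{Ent}(g^2)\le2c_0\langle|\nabla g|^2\rangle$ implies

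$$\Lambda(G)\le\tfrac12c_0\sup|\nabla G|^2\le\tfrac32c_0N\|G\|_0^2.$$

In case 1, the Hessian of $h$ on a tangent vector $v$ is $v\cdot Jv-\sum e_i|v_i|^2\ge-(1+\sqrt3)|v|^2$. The Ricci curvature of the product of spheres is $1$. The Bakry-Émery criterion [15] gives $c_0=[1-(1+\sqrt3)b]^{-1}$.

In case 2 we use the theorem of Bauerschmidt and Bodineau [16]. It states that the $O(n)$ model satisfies a logarithmic Sobolev inequality, uniformly in the number of sites, if the spectrum of its coupling matrix lies in a fixed interval of length less than $n$. Here the interval is $[-b,b]$ and $2b<3$.

In case 3, divide the ring into blocks of length between one and two interaction ranges, and reveal them in order. Given the first block, the others form a Markov chain. Its transition densities are bounded below by some $\theta>0$ independent of $N$, because all block Boltzmann factors are bounded above and below. Two copies with different starting values can therefore be coupled so that they differ after $l$ steps with probability at most $(1-\theta)^l$.

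Changing the last revealed block thus changes the conditional mean of $G$ by at most $K_b\|G\|_0$. The first block borders both ends of the chain, and its effect is bounded in the same way, one end at a time. Hoeffding's lemma, applied to each martingale difference, gives $\Lambda(G)\le K_bN\|G\|_0^2$.

### *A.4 Second and third cumulants*

Consider the weight $e^\Xi$, with $\|\Xi\|_2$ below a small absolute constant. This covers $\Xi=-bh+U$ when $b$ and $\|U\|_2$ are small. We show that

$$\mathrm{Var}(G)\le6N\|G\|_0^2,\qquad |\langle(G-\langle G\rangle)^3\rangle|\le KN\|G\|_1^3. \tag{A2}$$

Mixed cumulants follow by polarisation. The argument is a maximum principle in the manner of Helffer and Sjöstrand [17].

Let $\mathcal G=\nabla^2+\nabla\Xi\cdot\nabla$, and let $\varphi$ be a smooth solution of $-\mathcal G\varphi=G-\langle G\rangle$. Bochner's formula on the $i$th sphere gives

$$\tfrac12\mathcal G|\nabla_i\varphi|^2\ge|\nabla_i\varphi|^2-\nabla_i\varphi\cdot\nabla_iG-\sum_j\eta_{ij}|\nabla_i\varphi||\nabla_j\varphi|,$$

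where $\eta_{ij}$ is the supremum of the norm of the $ij$ block of the Hessian of $\Xi$. The matrix $\eta$ is symmetric, and its row sums are at most $1/2$ by the smallness assumption.

Put $m_i=\sup|\nabla_i\varphi|$. At a point where this value is attained the left side is not positive, so $m_i\le\sup|\nabla_iG|+\sum_j\eta_{ij}m_j$. Therefore

$$\max_im_i\le2\max_i\sup|\nabla_iG|,\qquad \sum_im_i\le2\sum_i\sup|\nabla_iG|. \tag{A3}$$

Since $\mathrm{Var}(G)=\langle\nabla\varphi\cdot\nabla G\rangle$, the first inequality proves the variance bound.

The $R_\mu$ generate isometries, so

$$-\mathcal GR_\mu\varphi=R_\mu G+\nabla R_\mu\Xi\cdot\nabla\varphi.$$

Applying the second inequality of (A3) to this equation gives $\|\varphi\|_1\le K\|G\|_1+K\|\Xi\|_2\|\varphi\|_1$. For small $\|\Xi\|_2$ it follows that $\|\varphi\|_1\le K\|G\|_1$.

The function $G'=\nabla\varphi\cdot\nabla G$ then satisfies $\|G'\|_0\le K\|G\|_1^2$. Integration by parts gives $\langle(G-\langle G\rangle)^3\rangle=2\,\mathrm{Cov}(G,G')$. The Cauchy-Schwarz inequality and the variance bound complete the proof of (A2).

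## References

[1] T Huberman, D A Tennant, R A Cowley, R Coldea and C D Frost, arXiv:0804.2901 (2008)

[2] D Dahlbom *et al.*, arXiv:2310.19905 (2023)

[3] P Park *et al.*, arXiv:2405.08897 (2024); C Kim and M Mourigal, arXiv:2503.19975 (2025)

[4] E H Lieb, *Commun. Math. Phys.* **31** 327 (1973)

[5] K Kladko, P Fulde and D A Garanin, arXiv:cond-mat/9811254 (1998)

[6] N Drago, L Pettinari and C J F van de Ven, arXiv:2406.12342 (2024)

[7] J Fröhlich, A Knowles and E Lenzmann, *Lett. Math. Phys.* **82** 275 (2007)

[8] A Polkovnikov, *Ann. Phys.* **325** 1790 (2010)

[9] D Zueco and I Calvo, arXiv:quant-ph/0611194 (2006)

[10] K Imre, E Özizmir, M Rosenbaum and P F Zweifel, *J. Math. Phys.* **8** 1097 (1967); D Bödeker, *Nucl. Phys. B* **486** 500 (1997)

[11] A El Mendili and M E Zhitomirsky, arXiv:2602.16501 (2026)

[12] J C Várilly and J M Gracia-Bondía, *Ann. Phys.* **190** 107 (1989)

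[13] P W Anderson, *Phys. Rev.* **83** 1260 (1951)

[14] J Fröhlich, B Simon and T Spencer, *Commun. Math. Phys.* **50** 79 (1976)

[15] D Bakry, I Gentil and M Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), chapter 5

[16] R Bauerschmidt and T Bodineau, arXiv:1712.03676, Theorem 1

[17] B Helffer and J Sjöstrand, *J. Stat. Phys.* **74** 349 (1994)
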